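\documentclass[12pt]{amsart}

\usepackage[letterpaper,left=1in,right=1in,top=0.8in,bottom=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainProblem}{Lattice Polygon Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Res}{Res}

\title{On lattice trapezoids and cyclic quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C83, 30F60, 32G15}
\keywords{Veech surfaces, lattice polygons, Teichm\"uller curves}

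\begin{document}

\begin{abstract}
A rational polygon is a \emph{lattice polygon} if it unfolds to a Veech surface. We classify the lattice trapezoids and the lattice cyclic quadrilaterals whose angles have sufficiently large common denominator, with no hypothesis on the side lengths. They are exactly the rhombi and right kites with an angle $\pi/m$. For parallelograms, isosceles trapezoids, and quadrilaterals with two right angles, the classification holds for all but seven explicit denominators. The proof extends the Mirzakhani--Wright obstruction from the first derivative of the period matrix to derivatives of every order.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A polygon is \emph{rational} if its angles have the form $\pi\theta$ with $\theta$ rational. Its \emph{denominator} $n$ is the least common denominator of the numbers $\theta$. Gluing $2n$ reflected copies of the polygon gives a translation surface, its \emph{unfolding}. We have a \emph{lattice polygon} if the unfolding is a Veech surface, meaning that the derivatives of its affine automorphisms form a lattice in $\SL_2(\R)$. Veech \cite{V} proved that on such a surface every directional flow is periodic or uniquely ergodic.

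\begin{example}
The right triangle with smallest angle $\pi/(2m)$ is a lattice triangle \cite{V}. Two copies joined along the hypotenuse form a \emph{right kite}, and four copies placed around the right angle form a rhombus. Each has smallest angle $\pi/m$, and each is a lattice polygon.
\end{example}

\begin{MainProblem}
Determine which rational polygons are lattice polygons.
\end{MainProblem}

Most work on this problem concerns triangles. Kenyon and Smillie \cite{KS} and Puchta \cite{P} settled the acute and right cases. Larsen, Norton, and Zykoski \cite{LNZ} settled the case of an angle at least $3\pi/4$, using an obstruction of Mirzakhani and Wright \cite{MW}. Angdinata, Chen, Ono, Thorner, Zhang, and Zhang \cite{ACO} showed that the same obstruction leaves only a proportion $n^{-1+o(1)}$ of the obtuse triangles with denominator $n$.

Quadrilaterals present a new difficulty, because each choice of angles leaves a continuum of shapes. Lattice examples appear in \cite{BM, EMMW, McM}. In the other direction, Apisa \cite{A} found the orbit closures of all but countably many rational parallelograms, isosceles trapezoids, and right trapezoids. This does not locate the lattice examples, which lie in the countable exceptional set. Eskin, Filip, and Wright \cite{EFW} proved that each genus has finitely many Teichm\"uller curves with trace field of degree at least three. This gives finiteness for one choice of angles at a time.

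We treat all quadrilaterals in which two angles sum to $\pi$. These are the trapezoids (when the two angles are adjacent) and the cyclic quadrilaterals (when they are opposite).

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that a rational trapezoid or cyclic quadrilateral with denominator $n\ge n_0$ is a lattice polygon if and only if it is a rhombus or a right kite whose smallest angle is $\pi/m$ for an integer $m$.
\end{theorem}

For the families studied in \cite{A}, the range is explicit.

\begin{theorem}\label{thm:sym}
Let $Q$ be a parallelogram, an isosceles trapezoid, or a quadrilateral with two right angles. Suppose that its smallest angle is $\pi q/m$, where $\gcd(q,m)=1$ and $m\notin\{2,3,4,5,6,8,12\}$. Then $Q$ is a lattice polygon if and only if $q=1$ and $Q$ is a rhombus or a right kite.
\end{theorem}

\begin{corollary}\label{cor:finite}
Apart from the rhombi and right kites in the example, only finitely many similarity classes of lattice trapezoids and lattice cyclic quadrilaterals have trace field of degree at least three. In particular, only finitely many have denominator outside $\{2,3,4,5,6,8,10,12\}$.
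\end{corollary}

Some denominators must be excluded. Cutting McMullen's symmetric L-shaped tables \cite{McM} along the axis of symmetry gives infinitely many lattice trapezoids with $n=4$.

The Mirzakhani--Wright obstruction uses the first derivative of the period matrix along the Teichm\"uller disk. For our quadrilaterals it typically imposes one equation on one shape parameter, and so it does not exclude the angles. However, the rotational symmetry of the unfolding forces many higher derivatives to vanish as well. Proposition~\ref{prop:obstruction}, which applies to every rational polygon with $n\ge3$, converts these conditions into a recursion for a sequence of meromorphic differentials. For our quadrilaterals, the leading terms of the recursion do not involve the side lengths. We rule out most angles by letting a unit modulo $n$ vary, and the remaining angles by computing further terms.

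\section{A higher-order form of the Mirzakhani--Wright obstruction}

Let $Y$ be a flat sphere with cone points $x_1,\dots,x_k$, called \emph{vertices}, of angles $2\pi\theta_i$. We assume that the $\theta_i$ are rational non-integers with least common denominator $n\ge3$. Let $X\to Y$ be the cyclic cover of degree $n$ on which
\[
\omega=\prod_i(z-x_i)^{\theta_i-1}\,dz
\]
is single-valued. If $Y$ is the double of a polygon, then $(X,\omega)$ is its unfolding. Let $\zeta=\e^{2\pi i/n}$, let $T$ be the deck transformation with $T^*\omega=\zeta\omega$, and let $X^\circ$ be the complement of the points above the vertices. Write $U_n=(\Z/n\Z)^\times$.

All meromorphic functions and forms below are holomorphic on $X^\circ$. We say that one has \emph{weight} $c$ if $T^*$ multiplies it by $\zeta^c$. In a local coordinate $z_i$ at $x_i$, a function of weight $c$ is $z_i^{c\theta_i}$ times a Laurent series. Its \emph{order} at $x_i$ is its leading exponent, which lies in $c\theta_i+\Z$. The order of a form is the order of its ratio to $dz_i/z_i$. Thus $\omega$ has order $\theta_i$, and a form is holomorphic above $x_i$ exactly when its order is positive. The orders of a nonzero function sum to at most $0$, and those of a nonzero form sum to at most $k-2$.

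A \emph{representative} is a meromorphic form $\eta$ of weight $-1$ that is cohomologous to $\overline\omega$ on $X^\circ$. Representatives exist because $X^\circ$ is affine. At a point $Z$ above a vertex, let $2\pi N$ be the cone angle, and let $p$ and $v$ be the local primitives of $\omega$ and $\eta$ without constant term. Then $p^{1/N}$ is a local coordinate at $Z$.

We use two theorems of M\"oller. For $|s|<1$, let $X_s$ be the complex structure in which $\omega+s\overline\omega$ is holomorphic. Suppose that $(X,\omega)$ is a Veech surface with trace field $K$.
\begin{enumerate}
\item[(M1)] \cite{M1} The field $K$ is totally real. The plane spanned by $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ has a Galois conjugate $L^\sigma\subseteq H^1(X,\R)$ for each embedding $\sigma$ of $K$. Each $L^\sigma$ is a Hodge substructure of $H^1(X_s,\R)$ for all $s$.
\item[(M2)] \cite{M2} The difference of two zeros of $\omega$ is torsion in the factor of the Jacobian of $X_s$ that corresponds to $\bigoplus_\sigma L^\sigma$.
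\end{enumerate}

\begin{proposition}\label{prop:obstruction}
Suppose that $(X,\omega)$ is a Veech surface. There is a set $\Phi\subseteq U_n$ with $\Phi\cup-\Phi=U_n$, and for each $a\in\Phi$ a holomorphic form $\omega_a\ne0$ of weight $a$, with the following property. For every representative $\eta$, there are meromorphic forms $\Omega_j$ of weight $a-2j$, for $j\ge0$, such that $\Omega_0=\omega_a$ and the following hold.
\begin{enumerate}
\item[(a)] For $j\ge1$, the form $\Omega_j$ is exact unless $2j\equiv2a\pmod n$, and $\Omega_j=0$ if it has no pole.
\item[(b)] At each $Z$, for all $j\ge0$ and all $\lambda\in N^{-1}\Z$ with $\lambda\ge0$,
\[
\sum_{k=0}^j\binom{\lambda}{j-k}\Res_Z\big(p^\lambda(v/p)^{j-k}\Omega_k\big)=0.
\]
\item[(c)] If $j\ge1$ and $\Omega_1=\dots=\Omega_j=0$, then $N^{-1}\Res_Z((v/p)^j\Omega_0)$ has the same value at all zeros $Z$ of $\omega$.
\end{enumerate}
\end{proposition}

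\begin{proof}
The derivative of $T$ has trace $\zeta+\zeta^{-1}\in K$. Given $a\in U_n$, choose $\sigma$ sending this trace to $\zeta^a+\zeta^{-a}$. The holomorphic line in $L^\sigma\otimes\C$ is $T$-invariant, so it has weight $a$ or $-a$. Let $\Phi$ be the set of weights obtained in this way, and let $\omega_a$ span a corresponding line.

By (M1), there is a holomorphic form $\omega_a(s)$ on $X_s$ with class $[\omega_a]+F(s)[\overline\omega_a]$, where $F(s)=\sum_{j\ge1}F_js^j$ is holomorphic. The map $T\colon X_s\to X_{\zeta^2s}$ is holomorphic, so
\[
T^*\omega_a(\zeta^2s)=\zeta^a\omega_a(s),\qquad F(\zeta^2s)=\zeta^{2a}F(s).
\]
Hence $F_j=0$ unless $2j\equiv2a\pmod n$.

Write $\overline\omega-\eta=d\rho$, where $\rho$ is a smooth function of weight $-1$ on $X^\circ$. Near $Z$, the difference $\rho-(\overline p-v)$ is constant. The stabilizer of $Z$ multiplies it by a scalar other than $1$, so $\rho=\overline p-v$.

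For $x$ in a compact subset of $X^\circ$ and small $s$, let $\iota_s(x)$ be the endpoint of the segment from $x$ along which $\omega+s\overline\omega$ has integral $-s\rho(x)$. Then
\[
\iota_s^*(\omega+s\overline\omega)=\omega+s\eta.
\]
In flat coordinates, $\iota_s(x)\in X_s$ is holomorphic in $(s,x)$. Also, $\iota_s$ is homotopic to the inclusion, and $T\iota_s=\iota_{\zeta^2s}T$. Define holomorphic forms $\Omega_j$ on $X^\circ$ by
\[
\iota_s^*\omega_a(s)=\sum_{j\ge0}s^j\Omega_j.
\]
Then $\Omega_j$ has weight $a-2j$, and its class is $F_j[\overline\omega_a]$ for $j\ge1$.

Near $Z$, put $w=p+s\overline p$. We have $\omega_a(s)=dP$, where $P=\sum_{\lambda>0}c_\lambda(s)w^\lambda$ is a power series in $s$ and $w^{1/N}$. On an annulus around $Z$ we have $\iota_s^*w=p+sv$. Expanding in $s$ shows that each $\Omega_j$ is meromorphic at $Z$. A holomorphic form with antiholomorphic class vanishes, so (a) follows. Part (b) is the coefficient of $s^j$ in $\oint w^\lambda\omega_a(s)=0$.

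For (c), write $\iota_s^*P=\sum s^kR_k$. The hypothesis makes $R_1,\dots,R_j$ constant and gives $F_j=0$. The coefficient of $s^j$ in $\oint P\,dw/w=0$ yields
\[
NR_j=\frac{(-1)^{j-1}}{j}\Res_Z\big((v/p)^j\Omega_0\big).
\]
For two zeros $Z$ and $Z'$, the difference of the two constants $R_j$ is the coefficient of $s^j$ in $\int_Z^{Z'}\omega_a(s)$. By (M2), this integral equals the period of $\omega_a(s)$ over a rational cycle. There are countably many cycles, so one of them works for all $s$. The coefficient is therefore a multiple of $F_j=0$.
\end{proof}

The case $j=1$ is a form of the obstruction in \cite{MW}, which goes back to McMullen \cite{McM}. The vanishing of $F_j$ is the familiar behavior of a modular embedding at an elliptic point (compare \cite{BM}), and the map $\iota_s$ presents $X_s$ as a Schiffer-type variation of $X$. The labels (a), (b), and (c) always refer to Proposition~\ref{prop:obstruction}. Note that (b) determines the polar parts of $\Omega_j$ from the earlier forms, and that $\Omega_j$ has no residues.

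\section{Notation and preliminary lemmas}\label{sec:prelim}

From now on, $X$ is a Veech surface and $Y$ has four vertices $0,\infty,1,t$. Their respective angles are $2\pi$ times $\theta_0,1-\theta_0,\theta_1,1-\theta_1$. We allow $t$ to be complex. We may relabel by exchanging the two pairs, or the two vertices within a pair. Write $\{x\}$ for the fractional part of $x$, and put
\[
y=\frac{z-1}{z-t},\qquad \psi=\frac{dz}{z(z-1)},\qquad \delta_i=\{2\theta_i\},\qquad u_i=\{a\theta_i\}\quad(i=0,1).
\]
Let $m_i$ be the denominator of $\theta_i$. A holomorphic form of weight $a\in U_n$ has orders at least $u_0,1-u_0,u_1,1-u_1$, and these sum to $2$. Up to constants, therefore,
\[
\omega=z^{\theta_0}y^{\theta_1}\psi,\qquad \omega_a=z^{u_0}y^{u_1}\psi.
\]
Adapting a term from \cite{LNZ}, we call $a$ \emph{usable} if $2a\not\equiv2\pmod n$ and $a\not\equiv2\pmod{m_i}$ for $i=0,1$. The second condition says that $u_i\ne\delta_i$.

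\begin{lemma}\label{lem:rep}
Suppose that $\Phi$ contains a usable unit. Then the labels can be chosen so that $\theta_0<1/2$ and a constant multiple of $E\omega$ is a representative, where $E=z^{-\delta_0}y^{-\delta_1}$. With these labels,
\begin{equation}\label{eq:area}
\int_Xz\,|\omega|^2=0\quad\text{if }\theta_1=\tfrac12,\qquad\qquad \int_Xzy\,|\omega|^2=0\quad\text{if }\theta_1<\tfrac12.
\end{equation}
\end{lemma}

\begin{proof}
Let $a\in\Phi$ be usable. If $\delta_i\neq0$, exchanging the vertices of that pair replaces $(u_i,\delta_i)$ by $(1-u_i,1-\delta_i)$. Thus we may assume that $u_i>\delta_i$ for both $i$.

Start with any representative $\eta$, and put $f=\omega_a/\omega$. By (a), $\Omega_1=dR$ with $R$ of weight $a-2$. By (b) with $j=1$, the function $R-fv$ is bounded near each vertex. The function $f$ has no zeros on $X^\circ$, so $\eta-d(R/f)$ is again a representative. Its local primitive is $-(R-fv)/f$. At a vertex where $\omega$ and $\omega_a$ have orders $\theta$ and $u$, its order is therefore at least
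\begin{equation}\label{eq:neworder}
\theta+\{u-2\theta\}-u.
\end{equation}
The four bounds are $\theta_i-\delta_i$ and $1-\theta_i+\delta_i$. They sum to $2$, so the new representative is a multiple of $E\omega$. It cannot be holomorphic, so some $\theta_i$ is less than $1/2$.

For \eqref{eq:area}, let $\chi$ be $z\omega$ or $zy\omega$, respectively, and let $\rho$ belong to the new representative. Then $\chi\wedge\overline\omega=-d(\rho\chi)$. At each vertex $\rho=\overline p-v$, and both $p\chi$ and $v\chi$ have positive order. Stokes' theorem completes the proof.
\end{proof}

For the rest of this section we use these labels and this representative, for every $a\in\Phi$. After multiplying $\Omega_j$ by the $j$th power of a constant, we may take $dv=E\omega$ in (b) and (c). When $\delta_i>0$, define
\[
A_i=\frac{u_i}{\theta_i},\qquad \mu_i=\frac{\delta_i}{\theta_i},\qquad \kappa_i=\frac{\theta_i}{\theta_i-\delta_i},\qquad \lambda_{j,i}=j\mu_i-A_i.
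\]
If $\theta_i<1/2$, then $\mu_i=2$ and $\kappa_i=-1$. If $\theta_i>1/2$, then $0<\mu_i<1$ and $\kappa_i>0$. Near $z=i$ we have $v/p\sim\kappa_iE$.

At $\infty$ and $t$, and also at $1$ when $\delta_1=0$, the function $v/p$ is bounded. By (b) and induction, no $\Omega_j$ has a pole there. The same induction shows that $\Omega_j$ has order at least $u_i-j\delta_i$ at $z=i$. Let $g_{j,i}$ be the value at $z=i$ of the rational function $\Omega_j/(E^j\Omega_0)$. Then $g_{0,i}=1$, and (b) gives
\begin{equation}\label{eq:rec}
\sum_{k=0}^j\binom{\lambda_{j,i}}{j-k}\kappa_i^{j-k}g_{k,i}=0\qquad\text{whenever }\lambda_{j,i}>0.
\end{equation}
If $u_i-j\delta_i>-1$, then $\Omega_j$ has a pole at $z=i$ exactly when $\lambda_{j,i}>0$ and $g_{j,i}\ne0$.

Call $z=i$ \emph{resonant} for $a$ if $\theta_i<1/2$ and $A_i\in\Z$. Put
\[
\ell_i=\begin{cases}A_i&\text{if $z=i$ is resonant},\\ \lfloor u_i/\delta_i\rfloor+1&\text{otherwise,}\end{cases}
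\qquad\quad \ell=\ell(a)=\min(\ell_0,\ell_1),
\]
where $\ell_1=\infty$ if $\delta_1=0$.

\begin{lemma}\label{lem:first}
We have $\Omega_j=0$ for $0<j<\ell$. The form $\Omega_\ell$ has order greater than $-1$ at $z=i$, and it has a pole there if and only if $\ell_i=\ell$. If $z=0$ is resonant, $\ell=A_0$, and $1/\theta_0\notin\Z$, then $\ell$ is odd.
\end{lemma}

\begin{proof}
Let $1\le j\le\ell$, and suppose that $\Omega_k=0$ for $0<k<j$. We have $u_i-j\delta_i>-1$. By \eqref{eq:rec}, there is a pole at $z=i$ exactly when $\lambda=\lambda_{j,i}$ is positive and $\binom\lambda j\ne0$. In the resonant case, $\lambda=2j-A_i$ is an integer, and this first happens at $j=A_i$. In the other case, $\lambda$ first becomes positive at $j=\ell_i$, and it is then a non-integer in $(0,\mu_i]$. The first two assertions follow by induction, using (a).

If $1/\theta_0\notin\Z$, then the points above $0$ and $\infty$ are zeros of $\omega$. If moreover $\ell=A_0=2j$, then $(v/p)^j\Omega_0$ has nonzero residue above $0$ and is holomorphic above $\infty$. This contradicts (c).
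\end{proof}

\begin{lemma}\label{lem:exact}
Suppose that $\Omega_j$ is exact and has order greater than $-1$ at $0$ and $1$.
\begin{enumerate}
\item If $\Omega_j\ne0$, then $\Omega_j$ has a pole at $z=i$ unless $u_i-j\delta_i\in\Z$.
\item If $-1<u_i-j\delta_i<0$ for both $i$, then $r_{j,0}+r_{j,1}=0$, where $r_{j,i}=g_{j,i}/(u_i-j\delta_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Omega_j=dR$ with $R$ of weight $a-2j$. Choose $\varepsilon_i\in(-1,0]$ congruent to $u_i-j\delta_i$ modulo $1$. The function $R$ is bounded at $\infty$ and $t$, so $R/(z^{\varepsilon_0}y^{\varepsilon_1})$ is a rational function without poles. It is therefore constant, which proves (1). Part (2) follows because $\psi$ has residues $-1$ and $1$ at $0$ and $1$.
\end{proof}

Finally, we need a standard equidistribution statement.

\begin{lemma}\label{lem:equi}
Let $d\mid n$ and $\theta\in n^{-1}\Z$ vary so that the denominator of $d\theta$ tends to infinity. As $a$ runs over the elements of $U_n$ in an invertible class modulo $d$, the numbers $\{a\theta\}$ become equidistributed in $[0,1]$, uniformly in the class.
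\end{lemma}

\begin{proof}
Fix $k\ne0$, and let $D$ be the denominator of $kd\theta$. By the Chinese remainder theorem, the mean of $\e^{2\pi ika\theta}$ factors over primes. If a prime $r$ divides both $D$ and $d$, its factor is $0$. If $r^b\,\|\,D$ and $r\nmid d$, its factor is a normalized Ramanujan sum of modulus at most $1/\varphi(r^b)$. The mean therefore has modulus at most $1/\varphi(D)$, and Weyl's criterion applies.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:sym}}{1.2}}

We use two standard facts about translation coverings \cite{GJ, M2}. A quotient of a Veech surface is a Veech surface, and so is a cover branched only over zeros.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Put $\alpha=q/m<1/2$. If $Q$ has two right angles, let $Y$ be its double. Otherwise, the double has a M\"obius involution exchanging the vertices of equal angle. This involution is an isometry, and we let $Y$ be the quotient. In both cases $Y$ has angles $2\pi$ times $\alpha,1-\alpha,\frac12,\frac12$, and the unfolding of $Q$ is an unramified cover of $X$.

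Suppose that $Q$ is a rhombus or a right kite. Then $X$ covers the unfolding of the right triangle with angle $\pi\alpha/2$. If $q=1$, that triangle is a lattice triangle \cite{V} and the cover is branched only over zeros. Thus $Q$ is a lattice polygon.

Conversely, suppose that $X$ is a Veech surface, and let $n=\operatorname{lcm}(2,m)$. If $a$ or $-a$ is not usable, then $a\equiv\pm1,\pm2\pmod m$ when $m$ is odd, and $a\equiv\pm1\pmod{m/2}$ when $m$ is even. Our hypothesis on $m$ leaves some other unit, so Lemma~\ref{lem:rep} applies with $\theta_0=\alpha$. Rescale $z$ so that $\omega$ is proportional to
\[
\frac{z^{\alpha-1}\,dz}{\sqrt{z^2-2cz+1}}.
\]
Write $z=r\e^{i\phi}$, and combine the contributions of $z$ and $1/z$ in \eqref{eq:area}. We obtain
\[
\int_1^\infty\!\!\int_0^{2\pi}\frac{(r^{2\alpha}+r^{-2\alpha})\cos\phi+i(r^{2\alpha}-r^{-2\alpha})\sin\phi}{|z+z^{-1}-2c|}\,d\phi\,\frac{dr}r=0.
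\]
Comparing $\phi$ with $\pi-\phi$ shows that the real part of this integral has the sign of $\operatorname{Re}c$. Comparing $\phi$ with $-\phi$ shows that the imaginary part has the sign of $\operatorname{Im}c$. Hence $c=0$.

Thus the two vertices of angle $\pi$ are harmonic conjugates with respect to the other two. If $Y$ is the double of $Q$, then $Q$ is a right kite by the Schwarz--Christoffel formula. Otherwise, write the involution as $w\mapsto-w$, with the vertices of $Q$ at $\pm1$ and $\pm w_0$. The condition becomes $w_0^2=-1$, and $Q$ is a rhombus.

It follows that the right triangle with angle $\pi\alpha/2$ is a lattice triangle. By \cite{KS}, the smallest angle of a lattice right triangle is $\pi$ divided by an integer. Therefore $q=1$, or else $q=2$ and $m\ge7$ is odd. In the second case, choose $a\in\Phi$ with $a\equiv\pm2\pmod m$. If $a\equiv2$, then $\ell=A_0=2$, contrary to Lemma~\ref{lem:first}. If $a\equiv-2$, then $\ell=\lfloor m/4\rfloor$, so $\Omega_\ell$ is exact by (a). It has a pole at $0$ but not at $1$, contrary to Lemma~\ref{lem:exact}.
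\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:main}}{1.1}}

By Theorem~\ref{thm:sym}, it suffices to rule out a sequence of lattice quadrilaterals as in Section~\ref{sec:prelim} with
\begin{equation}\label{eq:seq}
n\to\infty,\qquad \theta_0,\theta_1\ne\tfrac12,\qquad \theta_1\notin\{\theta_0,1-\theta_0\}.
\end{equation}
Fix such a sequence. We pass to subsequences freely, so each of $m_i$ and $n/m_i$ is constant or tends to infinity. ``Almost all'' means all but $o(\varphi(n))$ units.

\subsection{The angle \texorpdfstring{$\pi/3$}{pi/3}}

If $m_i=3$, then one of $a$ and $-a$ always fails to be usable. The next lemma removes this difficulty.

\begin{lemma}\label{lem:three}
If $m_0=3$ or $m_1=3$, then only $O(1)$ elements of $\Phi$ are congruent to $2$ modulo $3$.
\end{lemma}

\begin{proof}
Label so that $\theta_1=1/3$. A unit $a\equiv2\pmod3$ has $u_1=2/3$ and is determined by $u=u_0$. Write $\delta=\delta_0$. Discarding $O(1)$ units, assume that $2j\not\equiv2a\pmod n$ and $u-j\delta\notin\Z$ for $j=1,2,3$. For one of the two labelings of the first pair we have $u>\delta$, and we treat each labeling separately.

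The bounds \eqref{eq:neworder}, applied to one such $a$, give a representative
\[
\eta=z^{-\delta}y^{-2/3}(C+C'y)\,\omega,\qquad (C,C')\ne(0,0).
\]
We use it for all the units in question. The function $v/p$ is bounded at $\infty$ and has orders at least $-\delta,-\frac23,-\frac13$ at $0,1,t$. Hence $\Omega_1=0$. For $j=2,3$ we have $\Omega_j=dR_j$, where
\[
R_2=z^{u-2\delta}y^{-2/3}h_2(z),\qquad R_3=z^{u-3\delta}y^{-1/3}h_3(z).
\]
By (b), the rational functions $h_j$ have no finite poles except a possible simple pole at $t$. For $h_3$ at $z=1$, this uses the case $\lambda=4$ of (b), in which the contributions of $\Omega_0$ and $\Omega_2$ cancel because $\binom43=4\binom22$.

Again by (b), $h_2(1)$ and $\Res_th_2$ are nonzero multiples of $C^2$ and $C'^2$, respectively, and are independent of $u$. The case $\lambda=1$, $j=3$ of (b) says that
\begin{equation}\label{eq:nores}
R_2\eta+R_3\omega\quad\text{has no residue above $1$ or $t$.}
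\end{equation}

Suppose that $v/p$ has a pole at $0$ and that $(j-1)\delta<u<j\delta$ with $j\in\{2,3\}$. Then $h_j$ is finite at $\infty$, so it is determined linearly by $h_j(1)$ and $\Res_th_j$. These two numbers are polynomials in $u$ of degree at most $j-2$. For $j=3$ this follows from \eqref{eq:nores}, since $h_2$ is independent of $u$. On the other hand, (b) at $z=0$ shows that $h_j(0)$ is a fixed nonzero multiple of $\lambda^{-1}\binom\lambda j$, where $\lambda=(j\delta-u)/\theta_0$. This has degree $j-1$, so there are $O(1)$ possible values of $u$.

In all other cases, $R_2$ and $R_3$ are bounded at $0$ and $\infty$. Hence
\[
R_2=\frac{c_2z^{\{u-2\delta\}}y^{-2/3}}{z-t},\qquad R_3=\frac{c_3z^{\{u-3\delta\}}y^{-1/3}}{z-t}.
\]
Restrict $u$ to one of the $O(1)$ intervals on which $\lfloor u-2\delta\rfloor$ and $\lfloor u-3\delta\rfloor$ are constant. Then $c_2$ is independent of $u$. It is a nonzero multiple of both $C^2$ and $C'^2$, so $c_2C\ne0$. The form in \eqref{eq:nores} is
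\[
z^{\{u-2\delta\}+\theta_0-\delta-1}\Big(\frac{c_2C}{(z-1)^2}+\frac{c_2C'+c_3z^\varepsilon}{(z-1)(z-t)}\Big)dz
\]
with a fixed $\varepsilon\in\{0,1\}$. The residue at $t$ determines $c_3$ independently of $u$. The residue at $1$ is then $c_2Cu$ plus a constant, which vanishes for at most one $u$.
\end{proof}

\subsection{The first nonzero correction is rarely exact}

If $m_0,m_1\to\infty$, let $\mathcal U=U_n$. If some $m_i$ is constant, let $\mathcal U$ consist of the units congruent to $\pm1$ modulo that $m_i$. Then $\#\mathcal U\asymp\varphi(n)$, and at least half of $\mathcal U$ lies in $\Phi$. Whenever $m_i\to\infty$, the number $u_i$ is equidistributed over $\mathcal U$ by Lemma~\ref{lem:equi}. Together with Lemma~\ref{lem:three}, this shows that almost all $a\in\Phi\cap\mathcal U$ are usable. We may therefore fix the labels and the representative from Lemma~\ref{lem:rep}.

\begin{proposition}\label{prop:matched}
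Almost all $a\in\Phi\cap\mathcal U$ satisfy $2\ell(a)\equiv2a\pmod n$.
\end{proposition}

\begin{proof}
By (a), it suffices to show that $\Omega_\ell$ is exact for only $o(\varphi(n))$ usable $a\in\Phi\cap\mathcal U$. Suppose that $\ell_i=\ell$, write $\lambda=\lambda_{\ell,i}$, and suppress the index $i$. Then \eqref{eq:rec} gives
\begin{equation}\label{eq:r}
r_\ell=\frac{\kappa^\ell}{\theta\lambda}\binom\lambda\ell,\qquad
r_{\ell+1}=\frac{\kappa^{\ell+1}}{\theta}\Big(\frac1{\lambda+\mu}\binom{\lambda+\mu}{\ell+1}-\binom\lambda\ell\Big).
\end{equation}
These are polynomials in $\lambda$ of degrees $\ell-1$ and $\ell$.

If $a$ is usable and $\ell=1$, then Lemma~\ref{lem:exact} gives $(\theta_0-\delta_0)^{-1}+(\theta_1-\delta_1)^{-1}=0$. This means that $\theta_1=1-\theta_0$, which we have excluded. For usable $a\in\Phi$, we therefore have
\begin{equation}\label{eq:size}
\ell\ge2,\qquad u_i\ge\delta_i,\qquad \ell\delta_i\le2u_i.
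\end{equation}
If $m_i\to\infty$, equidistribution now gives $\delta_i\le\frac12+o(1)$. For such $i$ and almost all $a\in\Phi\cap\mathcal U$, it follows that
\begin{equation}\label{eq:shallow}
u_i-\ell\delta_i\ge-\delta_i\quad\Longrightarrow\quad u_i-(\ell+1)\delta_i>-1.
\end{equation}
Indeed, a failure requires $\delta_i\ge\frac12$, $\ell=2$, and $\delta_i\le u_i\le3\delta_i-1$.

Now let $\Omega_\ell$ be exact. By Lemmas~\ref{lem:first} and~\ref{lem:exact}, each vertex $z=i$ has one of three types:
\begin{enumerate}
\item[(N)] it is not resonant and $\ell_i=\ell$, so that $-\delta_i\le u_i-\ell\delta_i<0$;
\item[(R)] it is resonant and $\ell_i=\ell$, so that $2u_i=\ell\delta_i$ and $a\equiv\ell\pmod{m_i}$;
\item[(Z)] $u_i=\ell\delta_i$, so that $a\equiv2\ell\pmod{m_i}$.
\end{enumerate}
The vertices cannot both have type (Z), since $\Omega_\ell$ has a pole. They cannot both have type (R), since the numbers $r_{\ell,i}=(-1)^\ell/(\ell\theta_i)$ would have the same sign. Write $i'=1-i$.

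\smallskip
\emph{Case 1: $m_i$ is constant.} Then $\ell$ is bounded and $u_i$ takes two values. Apart from $O(1)$ units, $z=i'$ has type (N) and $\Omega_{\ell+1}$ is exact. If $z=i$ has type (N) or (R), apply Lemma~\ref{lem:exact}(2) with $j=\ell$. If it has type (Z), apply the same lemma with $j=\ell+1$, as \eqref{eq:shallow} permits. In the latter case $g_{\ell,i}=0$, because $\Omega_\ell$ has no residue. Either way, $r_{j,i}$ is independent of $u_{i'}$, while $r_{j,i'}$ is a nonconstant polynomial in $u_{i'}$. This leaves $O(1)$ units.

\smallskip
\emph{Case 2: $m_0,m_1\to\infty$, and $z=i$ has type \textup{(R)} or \textup{(Z)}.} Fix a large $L$. The units with $\ell\le L$ give at most $2L$ values of $u_i$, so they are negligible. If $\ell>L$, then $\delta_{i'}<2/L$ by \eqref{eq:size}. Put $D=n/m_i$.

Suppose that $D\to\infty$. The two types and the class of $a$ modulo $m_i$ determine $\ell$, and so they confine $u_{i'}$ to an interval of length $2/L$. By Lemma~\ref{lem:equi} with $d=m_i$, these units have proportion $O(1/L)+o(1)$.

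Suppose that $D$ is constant. The congruence for $a$ shows that $D(\ell\delta_{i'}-2u_{i'})\in\Z$ if $z=i$ has type (R), and that $D(\ell\delta_{i'}-u_{i'})\in\Z$ if it has type (Z). The pair of types (Z,\,N) is then impossible for $L>2D$. For each remaining pair, $Du_{i'}$ is within $2D/L$ of an integer, which happens with proportion $O(D/L)+o(1)$. Letting $L\to\infty$ finishes this case.

\smallskip
\emph{Case 3: $m_0,m_1\to\infty$, and both vertices have type \textup{(N)}.} We may assume that \eqref{eq:shallow} holds. If $2(\ell+1)\equiv2a\pmod n$, then $u_0-(\ell+1)\delta_0=-u_0$. This forces $\ell\le3$ and accounts for $O(1)$ units. Otherwise, Lemma~\ref{lem:exact}(2) applies at both $\ell$ and $\ell+1$. Hence the ratio
\[
\varrho=\frac{r_{\ell+1}}{r_\ell}=\kappa\bigg(\frac{\lambda+\mu-1}{\ell+1}\prod_{k=1}^{\ell-1}\Big(1+\frac{1-\mu}{k-\lambda}\Big)-\lambda\bigg)
\]
is the same at the two vertices.

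If $\theta_i<1/2$, then $\lambda\in(0,2)\smallsetminus\{1\}$, the number $r_\ell$ has the sign of $\lambda-1$, and
\[
\varrho=\frac{\ell\lambda(\ell-\lambda)}{(\ell+1)(\ell-1-\lambda)}.
\]
This is positive and strictly increasing in $\lambda$ for $\ell\ge3$, and it has the sign of $1-\lambda$ for $\ell=2$. If both $\theta_i$ are less than $1/2$, then $r_{\ell,0}+r_{\ell,1}=0$ puts the two values of $\lambda$ on opposite sides of $1$. The two ratios then differ.

If $\theta_1>1/2$, then $0<\lambda\le\mu<1$ at $z=1$. The $k$th factor of the product lies between $1$ and $1+1/k$, so $\varrho<0$ there. Equality of the ratios thus forces $\ell=2$. With $w=\lambda-1$, we then have
\[
r_2=\frac{\kappa^2w}{2\theta},\qquad \varrho=\frac\kappa3\Big(\frac{\mu(\mu-1)}w+2\mu-4-2w\Big).
\]
The equation $r_{2,0}+r_{2,1}=0$ makes the two values of $w$ proportional. The constant term of $\varrho$ vanishes at $z=0$ but not at $z=1$. Equality of the ratios is therefore a nontrivial equation of degree at most two, which leaves at most two units.
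\end{proof}

\subsection{Beyond a resonance}

The congruence in Proposition~\ref{prop:matched} does hold for certain angles. To exclude them, we need the next pole.

\begin{lemma}\label{lem:second}
Suppose that $z=i$ is resonant and $\ell=A_i\ge3$. Put $M=1/\theta_i$, and write
\[
pv=\gamma\big(1+\nu p^M+O(p^{2M})\big)
\]
at $z=i$. Let $J_i=M$ if $M\in\Z$, and let $J_i=\lfloor(\ell+M)/2\rfloor+1$ otherwise.
\begin{enumerate}
\item Let $\ell<j\le M+1$, and suppose that $\Omega_k=0$ for $\ell<k<j$. Then $\Omega_j$ has order greater than $-1$ at $z=i$, and it has no pole there if $j<J_i$.
\item Suppose that $M\in\Z$ and $\Omega_k=0$ for $\ell<k<M$. Then $\Omega_{M+1}$ has order greater than $-1$ at $z=i$, and it has a pole there if $\nu\ne0$.
\item Suppose that $M\notin\Z$, $M\ge3\ell+2$, and $\Omega_k=0$ for $\ell<k\le J_i+\ell+1$. Then $\nu=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a common factor, (b) gives expansions
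\[
\Omega_0=(p^\ell+cp^{\ell+M}+\cdots)\frac{dp}p,\qquad \Omega_\ell=\gamma^\ell(-p^{-\ell}+c'p^{M-\ell}+\cdots)\frac{dp}p.
\]
Under the hypothesis of (1), a polar term $p^{-\lambda}\,dp/p$ of $\Omega_j$ must have $\lambda=2j-\ell$ or $\lambda=2j-\ell-M$. The first does not occur, since $\binom{2j-\ell}{j}=\binom{2j-\ell}{j-\ell}$. The second has $\lambda<M$, and when $\lambda>0$ its coefficient is $-\gamma^jB_j$, where
\[
B_j=\binom\lambda j(c+j\nu)+\binom\lambda{j-\ell}\big(c'-(j-\ell)\nu\big).
\]
If $M\in\Z$ and $j<M$, both binomial coefficients vanish. This proves (1).

For (2), take $j=M+1$ and $\lambda=M-\ell+2$. We must also include the contribution of $\Omega_M$. The coefficient becomes $-\gamma^{M+1}(B_{M+1}-\lambda B_M)=\gamma^{M+1}\lambda\nu$.

For (3), we have $B_j=0$ for $\ell+2$ values of $j$. Dividing by $\binom\lambda{j-\ell}\ne0$ and clearing denominators gives
\[
(c+j\nu)\prod_{k=0}^{\ell-1}(j-M-k)+\big(c'-(j-\ell)\nu\big)\prod_{k=0}^{\ell-1}(j-k)=0.
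\]
The left side has degree at most $\ell+1$ in $j$, so it vanishes identically. Setting $j=0$ and $j=1$ gives $c=\nu=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call $a\in\Phi$ \emph{matched} if it is usable, $\ell\ge3$, and $2\ell\equiv2a\pmod n$. Each value of $\ell$ allows at most two solutions of this congruence, so almost all $a\in\Phi\cap\mathcal U$ are matched. In particular, $\ell$ is unbounded. Thus $m_0,m_1\to\infty$ and $\mathcal U=U_n$.

By \eqref{eq:size}, the matched units lie in two intervals of length $2/\delta_i$. They have proportion at least $\frac12-o(1)$, so Lemma~\ref{lem:equi} gives $n\delta_i\le8$ for large $n$. We may assume that the integers $n\delta_i$ are constant.

\smallskip
\emph{Case 1: $\theta_1<1/2$.} Here $\theta_i=q_i/n$ for distinct $q_0,q_1\in\{1,2,3,4\}$. Choose $b$ with $n/1000<b<n/500$ such that $b$ or $-b$ is matched. We claim that $\nu=0$ at one of the two vertices.

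Suppose that $a=b$ is matched, so that $A_0=A_1=\ell=b$. The number $J_i/n$ is within $\frac1{1000}+o(1)$ of $1/q_i$ if $q_i\mid n$, and of $1/(2q_i)$ otherwise. These two multiples of $1/24$ are distinct, since $q_i=2q_{i'}$ and $q_i\mid n$ would imply $q_{i'}\mid n$. Choose $i$ with $J_i<J_{i'}$, put $M=n/q_i$, and define
\[
I=[M,M+1]\quad\text{if }M\in\Z,\qquad I=[J_i,J_i+b+1]\quad\text{otherwise.}
\]
The interval $I$ ends before $J_{i'}$. For integers $j\in I$, we have $2j-2b\notin n\Z$ and $2j-b\notin\frac n{12}\Z$. Thus $\Omega_j$ is exact and $u_{i'}-j\delta_{i'}\notin\Z$.

We now argue by induction on $j>\ell$. Before $I$, Lemma~\ref{lem:second}(1) and (a) give $\Omega_j=0$. In $I$, the form $\Omega_j$ has no pole at $z=i'$, so it vanishes by Lemma~\ref{lem:exact}(1). Lemma~\ref{lem:second} then gives $\nu=0$ at $z=i$.

Suppose instead that $a=-b$ is matched. Since $\ell<n/q_i$ for both $i$, the integer $n$ is even, $\ell=n/2-b$, and $\{q_0,q_1\}=\{1,2\}$. Label so that $q_1=2$. Then $A_1=\ell$ and $A_0=n-b$. Put $M=n/2$. At $z=0$ we have $\lambda_{j,0}=2(j-\ell)-b$. By \eqref{eq:rec} and Lemma~\ref{lem:second}(1), $\Omega_j=0$ for $\ell<j<M$. The next two instances of \eqref{eq:rec} give
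\[
g_{M,0}=-\kappa_0^bg_{\ell,0},\qquad g_{M+1,0}=-(b+2)\big(\kappa_0^{b+1}g_{\ell,0}+\kappa_0g_{M,0}\big)=0.
\]
Thus the exact form $\Omega_{M+1}$ has no pole at $0$. Since $u_0-(M+1)\delta_0=-(b+2)/n\notin\Z$, Lemmas~\ref{lem:exact}(1) and~\ref{lem:second}(2) give $\nu=0$ at $z=1$. This proves the claim.

The equation $\nu=0$ determines $t$. Put $W=z^{\theta_0}y^{\theta_1}$, so that $dp=W\psi$ and $dv=W^{-1}\psi$. We have $dW/W=h\psi$, where
\[
h(z)=\theta_0(z-1)+\theta_1z-\theta_1\frac{z(z-1)}{z-t}.
\]
At $z=i$, expand $1/h=b_0+b_1W^M+\cdots$ in the local coordinate $W^M$. Integration gives
\[
pv=-b_0^2+\frac{2b_0b_1}{M^2-1}W^M+\cdots.
\]
Hence $\nu=0$ if and only if $h'(i)=0$, that is, $t=q_{i'}/(q_0+q_1)$. We may assume that this value is constant. It lies in $(0,1)$ and is not $1/2$. By \eqref{eq:area} and dominated convergence,
\[
0=\int_\C\frac{|W|^2\,dA}{(z-t)\,\overline z\,(\overline z-1)}\longrightarrow\int_\C\frac1{z-t}\,\frac{\partial}{\partial\overline z}\log\Big|\frac{z-1}z\Big|^2dA=2\pi\log\Big|\frac t{t-1}\Big|\ne0.
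\]
This is a contradiction.

\smallskip
\emph{Case 2: $\theta_1>1/2$.} Write $\delta=\delta_1$, and let $a$ be matched. Then $u_i-\ell\delta_i\equiv-u_i\pmod1$. By \eqref{eq:size}, $2u_1-\ell\delta$ is $0$ or $1$. The value $0$ would give $\ell_1=\lfloor\ell/2\rfloor+1<\ell$. Hence $u_1-\ell\delta=1-u_1>0$, and $\ell=\ell_0<\ell_1$. The vertex $0$ is resonant, since otherwise $u_0=\ell\delta_0-u_0\le\delta_0$ and $\ell\le2$. In summary,
\begin{equation}\label{eq:mixed}
u_0=\ell\theta_0,\qquad u_1=\tfrac12(1+\ell\delta).
\end{equation}
Every matched unit has $u_1>1/2$. Since $\Phi\cup-\Phi=U_n$, almost all units with $u_1>1/2$ are therefore matched. Taking $u_1$ close to $1$ in \eqref{eq:mixed} shows that the constant $\theta_0/\delta$ is at most $1$.

Next, $M=1/\theta_0$ is an integer. Indeed, suppose that $\theta_0=q/m_0$ with $q\ge2$. By \eqref{eq:mixed} and Lemma~\ref{lem:first}, every matched unit is congruent modulo $m_0$ to an odd integer in $(0,m_0/q)$. For $q\ge3$, such units have proportion at most $\frac13+o(1)$. For $q=2$, the residue of $a/2$ modulo $m_0$ lies in $(m_0/2,3m_0/4)$, so they have proportion $\frac14+o(1)$. Both proportions are too small.

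Choose a matched unit with $\tau=\ell\delta\in(\frac13,\frac23)$, and put $j=\ell_1=\lfloor(1+\tau)/(2\delta)\rfloor+1$. Then $j+1<1/\delta\le M$ for large $n$. For $k=j$ and $k=j+1$, we have $0<2k-2\ell<n$, so $\Omega_k$ is exact. We also have $1/\delta<2k-\ell\le1/\delta+4$. As $M\delta$ is constant and at least $1$, the number $u_0-k\delta_0=(\ell-2k)/M$ is not an integer.

For $k<j$, the form $\Omega_k$ has no pole at $z=1$. Induction using (a) and Lemmas~\ref{lem:second}(1) and~\ref{lem:exact}(1) now gives $\Omega_k=0$ for $\ell<k\le j+1$. With $\lambda=\lambda_{j,1}$ and $\mu=\mu_1$, equation \eqref{eq:rec} at $z=1$ becomes
\[
\kappa_1^\ell\binom\lambda j+\binom\lambda{j-\ell}g_{\ell,1}=0,\qquad
\kappa_1^\ell\binom{\lambda+\mu}{j+1}+\binom{\lambda+\mu}{j+1-\ell}g_{\ell,1}=0.
\]
Here $0<\lambda\le\mu=2\delta+O(\delta^2)$, so none of the binomial coefficients vanishes. Eliminating $g_{\ell,1}$ gives
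\[
\prod_{k=j-\ell}^{j-1}\Big(1+\frac{1+\lambda-\mu(k+1)}{(k+2)(k-\lambda)}\Big)=1.
\]
The logarithm of the $k$th factor is $(1-2\delta k)/k^2+O(\delta^3)$. Therefore
\[
0=2\delta\int_{1-\tau}^{1+\tau}\frac{1-x}{x^2}\,dx+O(\delta^2).
\]
The integral is bounded below by a positive constant, and $\delta\to0$. This contradiction rules out the sequence \eqref{eq:seq}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
By Theorem~\ref{thm:main}, we may fix the angles, and hence the genus. We may assume that $n\ge3$, since rectangles unfold to tori. By \cite{EFW}, the unfolding lies on one of finitely many Teichm\"uller curves. Its Veech group contains a rotation of order $n$, so it lies at one of finitely many orbifold points. Each such point determines the surface up to rotation and scaling. The surface has finitely many isometries, so it is the unfolding of finitely many polygons. The last assertion holds because the trace field contains $2\cos(2\pi/n)$, which has degree $\varphi(n)/2$.
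\end{proof}

\begin{remark}
Our proof does not give a value for $n_0$, and it does not classify all lattice quadrilaterals. The hypothesis that two angles sum to $\pi$ makes $\omega_a$ explicit. It also yields Lemma~\ref{lem:exact}, which nearly always prevents an exact form from having a single pole of order greater than $-1$. For general angles such forms exist, and one would have to follow the recursion in Proposition~\ref{prop:obstruction} past them.
\end{remark}

\end{document}
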